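# Curvature and Symmetry of All Exotic 7-Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kaluza–Klein metrics of maximal isometry on the Gromoll–Meyer sphere have positive Ricci curvature when the base is large. We show that each of the 28 homotopy 7-spheres has an $\mathrm{SO}(3)\times \mathrm O(2)$-invariant metric satisfying the stronger condition $\mathrm{Ric}_4>0$, with positive sectional curvature outside a tube around a single orbit. The same closed formula gives positive sectional curvature everywhere if $\mathrm O(2)$ is replaced by a dihedral group of arbitrarily large order. On Milnor's bundles, we find the exact bound for positive Ricci curvature of the symmetric instanton metrics. We also prove that no Kaluza–Klein metric with round fibres on an exotic Milnor sphere is Einstein.

## 1. Introduction, Overview and Structure

Milnor's examples [1] showed that the topological 7-sphere has more than one smooth structure. The oriented homotopy 7-spheres form a group $\Theta_7\cong\mathbb Z_{28}$ [2], generated by the Gromoll–Meyer sphere $\Sigma_{\rm GM}$ [3, 4]. An exotic structure leaves little room for symmetry: a compact group acting effectively on an exotic 7-sphere has dimension at most four [5]. A metric attaining this bound is said to have *maximal isometry*.

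In Chapter 3 of his thesis [6], based on work with Berman and Cederwall [7], Schettini Gherardini constructs such a metric on $\Sigma_{\rm GM}$ from two instantons over a round $S^4$ of radius $r$. Its symmetry is $\mathrm{SO}(3)\times\mathrm O(2)$, and its Ricci tensor is positive for $r^2>89/72$. The sectional curvature, the other exotic spheres and the Einstein condition are left open there.

To compare curvature conditions, write $\mathrm{Ric}_k>0$ if $\sum_{i=1}^k\sec(V,W_i)>0$ for all orthonormal $V,W_1,\dots,W_k$. The condition becomes stronger as $k$ decreases. In dimension seven, $k=6$ is positive Ricci curvature and $k=1$ is positive sectional curvature.

After the thesis appeared, positive sectional curvature was obtained on $\Sigma_{\rm GM}$ by Ouyang and by Guo, Fang and Lu [8], and on all homotopy 7-spheres by He, Liu and Yau [9]; see also [10]. The metrics of [9] are glued from two discs and are $\mathrm{SO}(3)$-invariant, but the construction does not retain the extra circle. With maximal isometry, the best results we know are positive Ricci curvature [11, 12], almost nonnegative curvature [12], and nonnegative curvature on $\Sigma_{\rm GM}$ alone [3]. The general bundle and plumbing constructions of Reiser and Wraith give $\mathrm{Ric}_5>0$ [13].

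Our main result is the following, where $\mathrm{Dih}_d\subset\mathrm O(2)$ is the dihedral group of order $2d$.

**Theorem 1.** *Let $\Sigma$ be any homotopy 7-sphere.*

*(a) $\Sigma$ has an effective action of $\mathrm{SO}(3)\times\mathrm O(2)$ and an invariant metric with $\mathrm{Ric}_4>0$, whose sectional curvature is positive outside a tubular neighbourhood of one three-dimensional orbit. For any $\delta>0$, one can also arrange $\sec\ge-\delta$ and diameter at most one.*

*(b) For every odd $d$, $\Sigma$ has a metric of positive sectional curvature invariant under an effective action of $\mathrm{SO}(3)\times\mathrm{Dih}_d$.*

Part (a) keeps the symmetry of [6], strengthens the curvature condition and covers all smooth structures. Part (b) strengthens the theorem of [9]. We do not obtain positive sectional curvature together with the full group. For the actions used here, that is impossible (Proposition 7).

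Two further results concern the ansatz of [6] itself. Let $E_{m,n}\to S^4$ be the $S^3$-bundle with left and right instanton numbers $m,n$. The Milnor spheres are the $E_{n+1,n}$, and $\Sigma_{\rm GM}=E_{2,1}$.

**Theorem 2.** *Let $m>n\ge0$ and $c_k=k(k+2)/3$. The metric on $E_{m,n}$ with base radius $r$, unit fibres and instantons (5.1) has positive Ricci curvature if and only if*
$$r^2>\frac{3c_m^2+2c_mc_n+3c_n^2}{24}.\tag{1.1}$$
*For $n\ge1$ it never has $\mathrm{Ric}_4>0$. A suitable varying fibre radius gives $\mathrm{Ric}_4>0$ and preserves the symmetry.*

For $(m,n)=(2,1)$, the right side of (1.1) is $89/72$.

**Theorem 3.** *If $mn\neq0$, no metric (2.1) on $E_{m,n}$ is Einstein, whatever the base metric, the connections and the fibre radius function.*

Section 2 studies Kaluza–Klein metrics with small fibres. Section 3 constructs the spheres and their symmetries, and Section 4 proves Theorem 1. Sections 5 and 6 prove Theorems 2 and 3, and Section 7 concludes.

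## 2. Kaluza–Klein Metrics with Small Fibres

### 2.1 Ansatz and curvature

We use the quaternionic notation of [6]. Let $(B,g_B)$ be the base and $y$ a unit quaternion on the fibre. Let $A,\tilde A$ be $\mathrm{Im}\,\mathbb H$-valued connections with field strengths $F,G$. For a positive function $\rho$ on $B$, set
$$g=g_B+\rho^2\,\big|dy\,\bar y+A-y\tilde A\bar y\big|^2,\qquad \mathcal F=F-yG\bar y,\qquad\tilde{\mathcal F}=F+yG\bar y .\tag{2.1}$$
A principal $\mathrm{SO}(3)$-bundle is locally the case $\tilde A=0$, with $\mathfrak{so}(3)=\mathrm{Im}\,\mathbb H$.

Orthonormal indices are $a,b,\dots$ on the base and $i,j,\dots$ on the fibre. The squared norm of a two-form is a sum over $a<b$. For constant $\rho\le1$, rescaling the formulae of [7, Section 3.2] gives
$$\begin{aligned}
R_{ab,cd}&=R^B_{ab,cd}+O(\rho^2),& R_{ab,ci}&=-\tfrac\rho2D_c\mathcal F^i_{ab},& R_{ab,ij}&=O(1),\\
R_{ai,bj}&=-\tfrac12\epsilon_{ijk}\tilde{\mathcal F}^k_{ab}+\tfrac{\rho^2}4\mathcal F^j_{ac}\mathcal F^i_{bc},& R_{ai,jk}&=0,& R_{ij,kl}&=\rho^{-2}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
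\end{aligned}\tag{2.2}$$
Here $D\mathcal F=DF-y\,DG\,\bar y$. For $\rho=1$, the Ricci tensor is
$$R_{ab}=R^B_{ab}-\tfrac12\mathcal F^i_{ac}\mathcal F^i_{bc},\qquad R_{ai}=\tfrac12D_b\mathcal F^i_{ab},\qquad R_{ij}=2\delta_{ij}+\tfrac14\mathcal F^i_{ab}\mathcal F^j_{ab}.\tag{2.3}$$

### 2.2 The limit of small fibres

Following [9], take $\rho^2=\varepsilon e^{-2\varepsilon f}$ for a fixed function $f$ on $B$. Part (iii) below is a version of their positivity criterion. We write $\mathcal F_\xi=\langle\mathcal F,\xi\rangle$, and $R^B(h)$ for the curvature form evaluated on a bivector $h$.

**Lemma 4.** *Over a compact set where $\sec_B\ge\kappa>0$ and $|D\mathcal F|\le C_0$, the following hold as $\varepsilon\to0$.*

*(i) $\sec\ge-C\varepsilon$ for a constant $C$.*

*(ii) Suppose that, along a sequence $\varepsilon\to0$, there are orthonormal $V,W_1,\dots,W_4$ with $\sum_i\sec(V,W_i)\le0$. Along a subsequence, in orthonormal components, $V$ tends to a vertical vector $\xi$ and the $W_i$ tend to horizontal vectors $Y_i$. For some $Z\in TB$,*
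$$\sum_{i=1}^4\Big[R^B(Z\wedge Y_i)+\langle(D_{Y_i}\mathcal F)(Z,Y_i),\xi\rangle+\tfrac14|\iota_{Y_i}\mathcal F_\xi|^2+\nabla^2f(Y_i,Y_i)\Big]\le0.\tag{2.4}$$

*(iii) If $\nabla^2f\ge(1+C_0^2/\kappa)g_B$, then $\sec>0$ for small $\varepsilon$.*

*Proof.* Split orthonormal vectors $V=X+\xi$ and $W=Y+\eta$ into horizontal and vertical parts. Put
$$h=X\wedge Y,\qquad s=X\otimes\eta-Y\otimes\xi,\qquad\nu=\xi\wedge\eta.$$
These satisfy
$$|h|^2+|s|^2+|\nu|^2=1,\qquad|X|^2+|Y|^2=2|h|^2+|s|^2,\qquad s^{ai}s^{bj}-s^{aj}s^{bi}=h^{ab}\nu^{ij}.$$

We have $g=e^{-2\varepsilon f}\hat g$, where $\hat g$ has base metric $e^{2\varepsilon f}g_B$ and constant fibre radius $\sqrt\varepsilon$. So (2.2) applies to $\hat g$. The last identity above gives
$$R_{ai,bj}s^{ai}s^{bj}=\tfrac\varepsilon4\sum_c(\mathcal F^i_{ac}s^{ai})^2+O(|h||\nu|).$$
The $\hat g$-Hessian of $f$ has horizontal block $\nabla^2f+O(\varepsilon)$, mixed block $O(\sqrt\varepsilon)$ and vanishing vertical block. The formula for a conformal change therefore yields
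$$\begin{aligned}
e^{-2\varepsilon f}\sec(V,W)={}&R^B(h)+\frac{|\nu|^2}\varepsilon-\frac{\sqrt\varepsilon}2D_c\mathcal F^i_{ab}h^{ab}s^{ci}+\frac\varepsilon4\sum_c(\mathcal F^i_{ac}s^{ai})^2\\
&+\varepsilon\big(\nabla^2f(X,X)+\nabla^2f(Y,Y)\big)+O\big(\varepsilon|h|^2+|h||\nu|+\varepsilon^{3/2}\big).
\end{aligned}\tag{2.5}$$

The third term is bounded in absolute value by $\frac\kappa4|h|^2+\varepsilon C_0^2|s|^2/\kappa$. The term $O(|h||\nu|)$ is bounded by $|\nu|^2/(2\varepsilon)+O(\varepsilon|h|^2)$. For small $\varepsilon$, the right side of (2.5) is thus at least
$$\frac\kappa2|h|^2+\frac{|\nu|^2}{2\varepsilon}-C\varepsilon,\tag{2.6}$$
which proves (i). Under the hypothesis of (iii), it is at least
$$\frac\kappa2|h|^2+\frac{|\nu|^2}{2\varepsilon}+\varepsilon|s|^2-O(\varepsilon^{3/2})\ge\varepsilon-O(\varepsilon^{3/2}),$$
which proves (iii).

For (ii), write $W_i=Y_i+\eta_i$. By (2.6), $X\wedge Y_i=O(\sqrt\varepsilon)$ and $\xi\wedge\eta_i=O(\varepsilon)$. Pass to a convergent subsequence. If the limit of $X$ were nonzero, five orthonormal vectors would lie in the four-dimensional sum of $\mathbb RX$ and the vertical space. Hence $X\to0$.

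In the limit, each $\eta_i$ is both parallel and orthogonal to the unit vector $\xi$. So $\eta_i\to0$, and the $Y_i$ become orthonormal. The bounds on $X\wedge Y_1$ and $X\wedge Y_2$ now give $X=O(\sqrt\varepsilon)$, and we may assume $X/\sqrt\varepsilon\to Z$. Summing (2.5), discarding the nonnegative terms $|\nu|^2/\varepsilon$ and dividing by $\varepsilon$ gives (2.4) in the limit. ∎

## 3. Exotic Spheres and Their Symmetries

We obtain the spheres by regluing one orbit of a linear action. Twisting such actions goes back to Davis [14]. Our identification of the smooth structure is a variant of the pull-back construction of Durán, Püttmann and Rigas [15].

### 3.1 Regluing an orbit

Let $U:\mathbb C\to[0,\infty)$ be smooth, convex and proper, with $U<1$ on $|z|\le\frac12$. Then
$$B=\{(z,v)\in\mathbb C\times\mathbb C^3:\ U(z)+|v|^2=1\}$$
is a 7-sphere. Write $v=v_1+iv_2$ with $v_1,v_2\in\mathbb R^3=\mathrm{Im}\,\mathbb H$, and let $\mathrm{SO}(3)$ rotate both vectors.

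Where they are independent, polar decomposition of the matrix $(v_1\ v_2)$ gives an orthonormal pair. Let $\mathsf e\in\mathrm{SO}(3)$ be the rotation taking $(j,k)$ to that pair. Put $\zeta=v\cdot v/|v|^2$, using the complex bilinear product. The Gram matrix of $v_1,v_2$ is determined by $|v|$ and $\zeta$, and is nonsingular exactly when $v\neq0$ and $|\zeta|<1$.

Thus $x=(z,\zeta)$ and $\mathsf e$ are coordinates on a tube $\mathbb D\times\mathrm{SO}(3)$, where $\mathbb D=\{|x|<\frac12\}$, around the orbit $\mathcal O=\{x=0\}$. For $|\lambda|=1$,
$$\mathsf e(\lambda v)=\mathsf e(v)\,\mathrm{Ad}\,\lambda^{-1/2},\qquad\mathsf e(\bar v)=\mathsf e(v)\,\mathrm{Ad}\,j,\tag{3.1}$$
where $\mathrm{Ad}\,q$ is conjugation by $q$. The sign of the square root does not matter.

Given a smooth $\gamma:\mathbb D\setminus\{0\}\to S^3$, attach a new copy of $\mathbb D\times\mathrm{SO}(3)$, with coordinates $(x,\mathsf g)$, to $B\setminus\mathcal O$ by
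$$\mathsf e=\mathsf g\,\mathrm{Ad}\,\gamma(x).$$
This gives a closed $\mathrm{SO}(3)$-manifold $M_\gamma$.

**Proposition 5.** *If $|\deg\gamma|=\ell\ge1$, then $M_\gamma$ is diffeomorphic to the connected sum of $\ell$ copies of $\Sigma_{\rm GM}$.*

*Proof.* Linear interpolation of $U$ gives a smooth family of closed manifolds, so the choice of $U$ is immaterial. If $\gamma$ and $\gamma'$ have equal degree, then $\gamma\gamma'^{-1}$ extends over $\mathbb D$ from a collar of its boundary, and this identifies $M_\gamma$ with $M_{\gamma'}$. The reflection $z\mapsto\bar z$ reverses the degree. It therefore suffices to treat one map for each $\ell$.

*The case $\ell=1$.* Write elements of $\mathrm{Sp}(2)$ as orthonormal pairs $(u,u')$ in $\mathbb H^2$. Then $\Sigma_{\rm GM}$ is the quotient by $(u,u')\mapsto(qu\bar q,qu')$, $q\in S^3$ [3]. Put $z=\mathrm{Re}\,u_1+i\,\mathrm{Re}\,u_2$ and $v_a=\mathrm{Im}\,u_a$, so that $U=|z|^2$.

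Suppose that a unit section $u'(u)$ over an invariant subset of $B$ satisfies $u'(qu\bar q)=qu'(u)\bar q$. It meets each orbit over that subset exactly once. Hence $u\mapsto[u,u'(u)]$ identifies the subset with the corresponding part of $\Sigma_{\rm GM}$. Under this identification, $\mathrm{Ad}\,q$ acts by $[u,u']\mapsto[u,u'\bar q]$.

Let $\sigma(u)$ be the component of $(-\bar u_2,\bar u_1)$ orthogonal to $u\mathbb H$. It is equivariant in this sense, and
$$|\sigma|^2=1-|[u_1,u_2]|^2=1-(1-|z|^2)^2(1-|\zeta|^2)=2|z|^2+|\zeta|^2+O(|x|^4).$$
So $\sigma$ vanishes only on $\mathcal O$, and $\sigma/|\sigma|$ gives the chart $B\setminus\mathcal O$.

On the slice $u(x)$ defined by $\mathsf e=1$, choose a smooth unit vector $u'(x)\perp u(x)\mathbb H$ and write $\sigma=u'(x)c(x)$. The second chart is $(x,\mathrm{Ad}\,q)\mapsto[u(x),u'(x)\bar q]$, and the transition map is $\gamma_1=c/|c|$. The expansion of $|c|^2=|\sigma|^2$ shows that $dc(0)$ is invertible. Thus $\Sigma_{\rm GM}=M_{\gamma_1}$ with $\deg\gamma_1=\pm1$.

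*General $\ell$.* Zero is a regular value of $z:\Sigma_{\rm GM}\to\mathbb C$, and left multiplication by real rotation matrices rotates $z$. Hence $\arg z$ defines an open book. Its page $\{z\ge0\}$ lies over a six-dimensional hemisphere centred at $u=(1,0)$. Radial parallel transport of $(0,1)$, for the canonical connection, is an equivariant section over this hemisphere. So the page is $D^6$.

An open book with page $D^6$ and monodromy $\mathfrak m$ is obtained from $S^7$ by cutting along a 6-disc and regluing with $\mathfrak m$. It is therefore the twisted sphere of $\mathfrak m$, and composition of monodromies corresponds to connected sum. The branched cover
$$\{(z',p)\in\mathbb C\times\Sigma_{\rm GM}:z'^\ell=z(p)\}$$
has monodromy $\mathfrak m^\ell$, so it represents $\ell\,\Sigma_{\rm GM}$. It is also $M_\gamma$ for $U=|z|^{2\ell}$ and $\gamma(z,\zeta)=\gamma_1(z^\ell,\zeta)$, which has degree $\pm\ell$. ∎

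### 3.2 A symmetric choice of transition map

For positive integers $\alpha,\beta$, take
$$\gamma(z,\zeta)=\frac{\zeta^\alpha+z^\beta j}{|\zeta^\alpha+z^\beta j|},\qquad|\deg\gamma|=\alpha\beta.\tag{3.2}$$
If $|\mu|=|\lambda|=1$ and $\mu^\beta=\lambda^{2\alpha+1}$, then
$$\gamma(\mu z,\lambda^2\zeta)=\lambda^{2\alpha+1/2}\,\gamma(z,\zeta)\,\lambda^{-1/2}.$$
Also $\gamma(\bar z,\bar\zeta)=j^{-1}\gamma(z,\zeta)j$. By (3.1), the following maps agree on the overlap of the two charts:
$$\begin{aligned}
(z,v)&\mapsto(\mu z,\lambda v),&(z,\zeta,\mathsf g)&\mapsto(\mu z,\lambda^2\zeta,\ \mathsf g\,\mathrm{Ad}\,\lambda^{-2\alpha-1/2}),\\
(z,v)&\mapsto(\bar z,\bar v),&(z,\zeta,\mathsf g)&\mapsto(\bar z,\bar\zeta,\ \mathsf g\,\mathrm{Ad}\,j).
\end{aligned}\tag{3.3}$$

Let $\Gamma$ be the group they generate. Its identity component is a circle, which together with conjugation generates $\mathrm O(2)$. The elements with $\mu=1$, together with conjugation, generate $\mathrm{Dih}_{2\alpha+1}$.

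Any subgroup of $\Gamma$ preserving $U$ acts on $M_\gamma$ and commutes with $\mathrm{SO}(3)$. The product action is effective. Indeed, an element of $\Gamma$ acting trivially on $(z,\zeta)$ has $\mu=\lambda^2=1$, and then $\lambda^{2\alpha+1}=1$ forces $\lambda=1$.

Given an odd $d$, the Chinese remainder theorem provides $\alpha$ coprime to 28 with $d\mid2\alpha+1$. As $\beta\ge2$ varies, $\alpha\beta$ takes every value modulo 28. By Proposition 5, every homotopy 7-sphere is therefore some $M_\gamma$ with $\mathrm{Dih}_d\subset\mathrm{Dih}_{2\alpha+1}$.

### 3.3 The ten-dimensional bundle

We now express $M_\gamma$ as a quotient of Gromoll–Meyer type, using a star bundle in the sense of [16]. Glue $(B\setminus\mathcal O)\times\mathrm{SO}(3)$, with coordinates $(p,y)$, to $\mathbb D\times\mathrm{SO}(3)^2$, with coordinates $(x,\mathsf e,\mathsf g)$, by
$$y^{-1}\mathsf e=\mathsf g\,\mathrm{Ad}\,\gamma(x).$$
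The result is a principal bundle $P\to B$, with right action $y\mapsto yk$, $\mathsf g\mapsto k^{-1}\mathsf g$. A second, commuting action of $\mathrm{SO}(3)$ is
$$k\star(p,y)=(kp,ky),\qquad k\star(x,\mathsf e,\mathsf g)=(x,k\mathsf e,\mathsf g).$$
It is free, and the maps $y^{-1}p$ and $(x,\mathsf g)$ identify $P/\star$ with $M_\gamma$.

Fix a smooth cutoff $\chi(|x|)$, equal to one near $x=0$ and to zero for $|x|\ge\frac14$. Define the principal connection
$$\omega=(1-\chi)\,y^{-1}dy+\chi\,\mathsf g\,d(\mathsf g^{-1}).\tag{3.4}$$
The maps (3.3) lift to $P$ by keeping $y$ fixed. Both they and $\star$ preserve $\omega$, because they multiply $y$ on the left, or $\mathsf g$ on the right, by constants.

## 4. The Metrics and Their Curvature Bounds

### 4.1 The ansatz

For $L\ge3$, choose a function $w$ on $\mathbb C$, a metric $g_{\mathbb C}$ and the function $U$ as follows.

| | $w$ | $g_{\mathbb C}$ | $U$ | preserved by |
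|---|---|---|---|---|
| (a) | $\lvert z\rvert^2$ | $\lvert dz\rvert^2+dw^2$ | $w/L$ | $\Gamma$ |
| (b) | $\mathrm{Re}\,z$ | $\lvert dz\rvert^2$ | $(\mathrm{Im}\,z)^2+e^{-w-2}+w/L$ | $\mathrm{Dih}_{2\alpha+1}$ |

Both functions $U$ meet the conditions of Section 3.1. In case (a), $g_{\mathbb C}$ is the metric of a paraboloid, and $\nabla^2w=2|dz|^2/(1+4|z|^2)$. In both cases $g_{\mathbb C}$ has nonnegative curvature, and
$$\nabla^2w\ge0,\qquad|\nabla w|\le1,\qquad\nabla^2U>0,\qquad\langle\nabla w,\nabla U\rangle\le1/L.\tag{4.1}$$

On $P$ take the Kaluza–Klein metric
$$\boxed{\;g=\big(g_{\mathbb C}+|dv|^2\big)\big|_B+\varepsilon\,e^{-2\varepsilon\Lambda w}\,|\omega|^2\;}\tag{4.2}$$
We shall choose $\Lambda$ large, then $L$ large, then $\varepsilon$ small.

The metric descends to $M_\gamma=P/\star$, where it is invariant under the product of $\mathrm{SO}(3)$ and the group in the table. Call a vector *$\star$-horizontal* if it is orthogonal to the $\star$-orbit. By O'Neill's formula, each sectional curvature of $M_\gamma$ is at least that of its $\star$-horizontal lift.

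Let $T=\{|x|\le\frac13\}\subset B$. We estimate the curvature separately outside and over $T$.

### 4.2 Curvature outside the tube

As in [9], we use the fact that the $\star$-horizontal space is a graph over $TB$. Writing $B$ as a convex hypersurface turns this into a single global estimate, so no gluing of metrics is needed.

**Lemma 6.** *If $L>4\Lambda$ and $\varepsilon$ is small, every $\star$-horizontal plane over $B\setminus T$ has positive curvature.*

*Proof.* Put $\Psi=U+|v|^2$. The second fundamental form $\mathrm{II}=\nabla^2\Psi/|\nabla\Psi|$ of $B$ is positive definite. Let $\tau_a$ be its eigenvalues. In a principal frame, the Gauss equation gives
$$R^B(h)\ge Q(h):=\sum_{a<b}\tau_a\tau_b(h^{ab})^2\ge c_L|h|^2,\qquad c_L>0.$$
By (4.1), the Hessian of $w$ on $B$ satisfies
$$\nabla_B^2w=\nabla^2w-\frac{\langle\nabla w,\nabla U\rangle}{|\nabla\Psi|}\,\mathrm{II}\ \ge\ -\frac{\mathrm{II}}{L|\nabla\Psi|}.\tag{4.3}$$

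Outside $T$, the metric (4.2) is a warped product with radius $\rho=\sqrt\varepsilon\,e^{-\varepsilon\Lambda w}$. In the notation of Lemma 4, with $s^i=\eta^iX-\xi^iY$,
$$\sec(V,W)=R^B(h)+\sum_i\big(\varepsilon\Lambda\nabla_B^2w-\varepsilon^2\Lambda^2dw^2\big)(s^i,s^i)+\frac{1-|\nabla\rho|^2}{\rho^2}|\nu|^2.\tag{4.4}$$
The last term is nonnegative for small $\varepsilon$.

Let $K_i$ be the Killing fields on $B$ generated by an orthonormal basis of $\mathrm{Im}\,\mathbb H$, and use the corresponding right-invariant frame on the fibre. Then $X+\xi$ is $\star$-horizontal exactly when $\xi^i=-\langle X,K_i\rangle/\rho$. For a $\star$-horizontal plane it follows that
$$h\ne0,\qquad s^{ai}=-\rho^{-1}h^{ab}K_i^b.$$

If $v=0$, then $s=0$. Otherwise the $K_i$ are tangent to the 5-sphere $z=\text{const}$. Its directions are principal, with eigenvalue $2/|\nabla\Psi|$; let $S$ be their index set. The map $K:\mathrm{Im}\,\mathbb H\to TB$ has operator norm at most $2|v|\le2$. Consequently $|s|^2\le8|h|^2/\rho^2$, and
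$$\sum_i\mathrm{II}(s^i,s^i)\le\frac4{\rho^2}\sum_a\sum_{b\in S}\tau_a(h^{ab})^2=\frac{2|\nabla\Psi|}{\rho^2}\sum_a\sum_{b\in S}\tau_a\tau_b(h^{ab})^2\le\frac{4|\nabla\Psi|}{\rho^2}\,Q(h).$$
Inserting these bounds and (4.3) into (4.4) gives
$$\sec(V,W)\ge\Big(1-\frac{4\Lambda}Le^{2\varepsilon\Lambda w}\Big)Q(h)-8\varepsilon\Lambda^2e^{2\varepsilon\Lambda w}|h|^2.$$
Since $B$ is compact and $h\neq0$, this is positive for small $\varepsilon$. ∎

### 4.3 Curvature over the tube: proof of Theorem 1

In the coordinates $(x,\mathsf e)$, neither $\omega$ nor $w$ depends on $L$. On $T$, the metric $g_B$ converges smoothly as $L\to\infty$. We therefore have a bound $|D\mathcal F|\le C_0$ there, uniform for large $L$. This is what allows $\Lambda$ to be chosen before $L$.

*Part (b).* For $L=\infty$, the hypersurface is strictly convex on $T$, and
$$\nabla_B^2w=e^{-w-2}\,\mathrm{II}/|\nabla\Psi|>0.$$
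Hence there are $\kappa,c>0$ and $L_0\ge3$ such that $\sec_B\ge\kappa$ and $\nabla_B^2w\ge cg_B$ on $T$ for all $L\ge L_0$.

Choose $\Lambda$ with $c\Lambda\ge1+C_0^2/\kappa$, and then $L>\max(L_0,4\Lambda)$. For small $\varepsilon$, Lemma 4(iii) with $f=\Lambda w$ gives positive curvature over $T$. Lemma 6 covers the rest.

*Part (a).* On $T$, let $\mathcal H\subset TB$ be the four-dimensional orthogonal complement of the $\mathrm{SO}(3)$-orbits, with orthonormal basis $Y_1,\dots,Y_4$. For $L=\infty$, the base is the product of the paraboloid and the unit $S^5$. Then $\mathcal H$ is the sum of the tangent plane of the paraboloid and a 2-plane in $TS^5$. Both factors are positively curved, and $w$ is strictly convex on the first. So there are $c>0$ and $L_0\ge3$ such that
$$\sum_iR^B(Z\wedge Y_i)\ge c|Z|^2,\qquad\sum_i\nabla_B^2w(Y_i,Y_i)\ge c$$
on $T$, for all $Z$ and all $L\ge L_0$.

Choose $\Lambda>4C_0^2/c^2$, and then fix $L>\max(L_0,4\Lambda)$. Now $\sec_B>0$, so Lemma 4 applies.

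Suppose that $\mathrm{Ric}_4>0$ fails for $\star$-horizontal vectors over $T$, along a sequence $\varepsilon\to0$. The generators of $\star$ have base components $K_i$ and vertical components of norm $O(\sqrt\varepsilon)$. The limit vectors $Y_i$ of Lemma 4(ii) are therefore an orthonormal basis of $\mathcal H$. The left side of (2.4) is then at least
$$c|Z|^2-4C_0|Z|+c\Lambda>0,$$
a contradiction.

Together with Lemma 6, this gives $\mathrm{Ric}_4>0$ on $M_\gamma$, and $\sec>0$ outside the tube $|x|\le\frac13$. Finally, Lemma 4(i) gives $\sec\ge-C\varepsilon$, while the diameter stays bounded as $\varepsilon\to0$. Rescaling proves the last assertion. ∎

Since these metrics are Ricci-positive, the static space-times $\mathbb R\times\Sigma$ satisfy the weak, strong, null and dominant energy conditions, by the argument in [6, Chapter 3].

### 4.4 Why the tube is needed

We use Wilking's connectedness theorem [17]. It states that the inclusion of a closed totally geodesic submanifold of codimension $k$ in a closed positively curved $n$-manifold is $(n-2k+1)$-connected. The argument below is the one familiar for Brieskorn manifolds.

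**Proposition 7.** *For $\gamma$ as in (3.2) with $\beta\ge2$, no metric of positive sectional curvature on $M_\gamma$ is invariant under $\mathrm{SO}(3)\times\Gamma$.*

*Proof.* The element $(\mu,\lambda)=(e^{2\pi i/\beta},1)$ has fixed set $M^5=\{z=0\}$, which would be positively curved. It is diffeomorphic to $S^5$, because $\gamma|_{z=0}$ is null-homotopic in $S^3$.

Compose an element having $\lambda=-1$ with $\mathrm{Ad}\,i$. The fixed set $M^3\subset M^5$ of this isometry is given by $v_1,v_2\in\mathrm{span}(j,k)$ in the first chart, and by $\mathsf g\,i=\pm i$ in the second.

The torus $(\mathrm{Ad}\,e^{i\theta/2},\ \lambda=e^{it})$ acts on $M^3$ with cohomogeneity one. Its principal isotropy group is its kernel, of order two. By (3.3), the two singular orbits have isotropy circles $\theta=\pm(4\alpha+1)t$. These meet in $2(4\alpha+1)$ points, so $M^3$ is a lens space with fundamental group of order $4\alpha+1>1$. Wilking's theorem would make $M^3\to M^5$ 2-connected, which is impossible. ∎

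## 5. Symmetric Instantons on Milnor's Bundles

### 5.1 Arbitrary instanton number

Write the unit four-sphere as
$$g_{S^4}=\frac{dt^2+d\psi^2}{\cosh^2t}+\tanh^2t\,|d\hat n|^2,$$
where $0\le t\le\infty$, $\psi$ is an angle and $\hat n$ is a unit imaginary quaternion. For $N=k+1$, take
$$A_k=\frac{\phi-1}2\,\hat n\,d\hat n+\frac{\phi'}{2\phi}\,\hat n\,d\psi,\qquad\phi=\frac{N\sinh t}{\sinh Nt}.\tag{5.1}$$
This is Witten's smooth instanton of charge $k$ [18], for the $N$-th power map of the disc. The singularity of (5.1) at $t=\infty$ is a gauge artefact.

Up to gauge, it is invariant under rotations of $\hat n$, shifts of $\psi$, and $(\psi,\hat n)\mapsto(-\psi,-\hat n)$. These generate $\mathrm{SO}(3)\times\mathrm O(2)$. We set $A=A_m$ and $\tilde A=A_n$ in (2.1), so that these symmetries lift to $E_{m,n}$.

Choose an oriented orthonormal frame $(\hat n,e_1,e_2)$ of $\mathrm{Im}\,\mathbb H$. Define a vielbein by $E^0=dt/\cosh t$, $E^3=d\psi/\cosh t$ and $\tanh t\,d\hat n=E^1e_1+E^2e_2$. Using $(\log\phi)''=(\phi^2-1)/\sinh^2t$, one finds
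$$2F_k=-p_k(E^{03}+E^{12})\,\hat n+q_k(E^{02}+E^{31})\,e_1-q_k(E^{01}+E^{23})\,e_2,\tag{5.2}$$
where
$$p_k=(1-\phi^2)\coth^2t,\qquad q_k=-\phi'\sinh t\,\coth^2t .$$
The field strength is self-dual. Its charge is $\frac1{4\pi^2}\int|F_k|^2=\big[(\phi^2-1)\phi'/\phi\big]_0^\infty=k$.

**Lemma 8.** *We have $0\le q_k\le p_k\le c_k$, with $p_k=q_k=c_k$ at $t=0$.*

*Proof.* The case $k=0$ is trivial, so let $N\ge2$. The values at $t=0$ follow from $\phi=1-c_kt^2/2+O(t^4)$. The factorisation of $\sinh Nt$ gives
$$\phi^2=\prod_{j=1}^{N-1}(1-x_j),\qquad x_j=\frac{\sinh^2t}{\sinh^2t+\sin^2(\pi j/N)}\le\frac{\tanh^2t}{\sin^2(\pi j/N)}.$$
Thus $\phi$ decreases, and $q_k\ge0$. Moreover, $1-\phi^2\le\sum_jx_j$ and $\sum_j\sin^{-2}(\pi j/N)=(N^2-1)/3=c_k$. This gives $p_k\le c_k$.

Put $M=N/2\ge1$ and $b=M\sinh t/\sinh Mt$. Differentiating $\phi$ gives
$$(p_k-q_k)\tanh^2t=1+b\,\frac{\cosh t}{\cosh Mt}-2b^2.$$
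As in Lazarević's inequality, the function $\sinh^3t/(t^3\cosh t)$ is increasing. Indeed, its logarithmic derivative has the sign of $t(2+\cosh2t)-\frac32\sinh2t$, whose Taylor coefficients are nonnegative. Hence $\cosh t/\cosh Mt\ge b^3$, and the right side above is at least $(1-b^2)^2$. ∎

### 5.2 Proof of Theorem 2

*The Ricci bound.* Let $|\mathcal F|^2=\sum_i|\mathcal F^i|^2$, measured on the unit sphere. By (2.3) and self-duality, $R_{ai}=0$, the block $R_{ij}$ is positive definite, and
$$R_{ab}=\Big(\frac3{r^2}-\frac{|\mathcal F|^2}{4r^4}\Big)\delta_{ab}.$$
So the Ricci tensor is positive exactly when $12r^2>\max|\mathcal F|^2$.

Let $(d_0,d_1,d_2)$ be the diagonal of $\mathrm{Ad}\,y$ in the frame $(\hat n,e_1,e_2)$. Then (5.2) gives
$$2|\mathcal F|^2=p_m^2+p_n^2+2q_m^2+2q_n^2-2\big[p_mp_nd_0+q_mq_n(d_1+d_2)\big].$$
The diagonal is a convex combination of $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$, weighted by the squared components of $y$. By Lemma 8, the minimum of the bracket is therefore $-p_mp_n$. Thus
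$$2\max_y|\mathcal F|^2=(p_m+p_n)^2+2q_m^2+2q_n^2\le3c_m^2+2c_mc_n+3c_n^2,$$
with equality at $t=0$. This proves (1.1).

*Constant radius.* Let $n\ge1$, $y=1$ and $\xi=\hat n$. By (2.2), the four mixed sectional curvatures $\sec(\xi,E_a)$ sum to $(p_m-p_n)^2/(4r^4)$. This tends to zero as $t\to\infty$. By compactness, $\mathrm{Ric}_4>0$ fails.

*Varying radius.* For every unit $\xi$ and every $y$, we have $|\mathcal F_\xi|\ge(q_m-p_n)/\sqrt2$. This lower bound is positive near $t=0$, since $c_m>c_n$. Choose a smooth invariant function $\Phi\ge0$ on $S^4$, with mean $\bar\Phi>0$, such that $\Phi\le\frac12|\mathcal F_\xi|^2$ always. Let $f$ be an invariant solution of
$$\Delta f=\bar\Phi-\Phi.$$

In (2.4), the $Y_i$ now form a basis of $TS^4$. The derivative term vanishes by the Yang–Mills equations. What remains is at least $\frac12|\mathcal F_\xi|^2+\Delta f\ge\bar\Phi>0$. By Lemma 4(ii), the choice $\rho^2=\varepsilon e^{-2\varepsilon f}$ gives $\mathrm{Ric}_4>0$ for small $\varepsilon$. ∎

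## 6. The Einstein Condition

We now prove Theorem 3, assuming neither symmetry nor self-duality.

Write $g=\sigma^{-2}\hat g$ with $\sigma=1/\rho$, so that $\hat g$ has unit fibres. If $g$ is Einstein, then
$$\widehat{\mathrm{Ric}}+5\sigma^{-1}\hat\nabla^2\sigma=\Theta\,\hat g$$
for a function $\Theta$ on the base. By (2.3), in $\hat g$-orthonormal frames,
$$\mathcal F^i_{ac}\mathcal F^i_{bc}\ \text{ is independent of }y,\qquad\langle\mathcal F^i,\mathcal F^j\rangle\propto\delta^{ij},\qquad D_b(\rho^5\mathcal F_{ab})=0.\tag{6.1}$$

Regard two-forms as elements of $\mathfrak{so}(4)$, and write $\mathcal F^i=F^i-\mathsf R_{ij}G^j$ with $\mathsf R=\mathrm{Ad}\,y$. The first condition says that $\mathsf R_{ij}\{F^i,G^j\}$ is independent of $\mathsf R$. Its average over $\mathrm{SO}(3)$ is zero, and rotations span all $3\times3$ matrices. Hence
$$\{F^i,G^j\}=0\qquad\text{for all }i,j.\tag{6.2}$$

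In particular $\langle F^i,G^j\rangle=0$. Averaging the second condition over $\mathsf R$ shows that the Gram matrix of the $F^i$ is scalar, and then so is that of the $G^j$. Wherever $G\ne0$, the $G^j$ thus span a three-dimensional space.

On the other hand, the matrices in $\mathfrak{so}(4)$ anticommuting with a nonzero $H\in\mathfrak{so}(4)$ form a space of dimension at most two. To see this, split into self-dual and anti-self-dual parts. The equation $\{H,J\}=0$ becomes
$$\langle H,J\rangle=0,\qquad H_+\otimes J_-+J_+\otimes H_-=0.$$
If both $H_\pm$ are nonzero, $J$ is a multiple of $H_+-H_-$. If $H_-=0$, then $J_-=0$ and $J_+\perp H_+$. The case $H_+=0$ is the same.

By (6.2), $F$ therefore vanishes wherever $G$ does not. Since $n\neq0$, $F$ vanishes on a nonempty open set.

Averaging the last condition in (6.1) over $y$ gives $D_b(\rho^5F_{ab})=0$. With the Bianchi identity and the Weitzenböck formula, this implies
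$$|\nabla^*\nabla F|\le C(|F|+|\nabla F|).$$
By Aronszajn's unique continuation theorem [19], a solution of this inequality that vanishes on an open subset of a connected manifold vanishes everywhere. So $F\equiv0$, contradicting $m\ne0$. ∎

## 7. Summary and Outlook

The single ansatz (4.2) gives two metrics on every homotopy 7-sphere. One has $\mathrm{SO}(3)\times\mathrm O(2)$ symmetry, $\mathrm{Ric}_4>0$, and positive sectional curvature outside one tube. The other has positive sectional curvature everywhere, with $\mathrm{SO}(3)\times\mathrm{Dih}_d$ symmetry for any odd $d$. On Milnor's bundles, the bound of [6] is a special case of the exact formula (1.1), and the Einstein question raised there has a negative answer.

We have not decided whether an exotic 7-sphere can have both positive sectional curvature and maximal isometry. Proposition 7 excludes the group $\mathrm{SO}(3)\times\Gamma$ for $\beta\ge2$. It says nothing about $\beta=1$, or about the original action on the Gromoll–Meyer sphere.
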